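\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\RR}{\mathscr R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\PS}{\textup{(P$\circledcirc$)}}
\newcommand{\PH}{\textup{(P$\eta$)}}
\newcommand{\PB}{\textup{(M$\beta$)}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
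\DeclareMathOperator{\Fill}{Fill}

\begin{document}

\title[Homogenization of geometric motions at rate $\eps^{1/3}$]{Homogenization of forced geometric motions through random obstacles at rate $\eps^{1/3}$, and optimal exponents for correlated mobilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer and Ingmanns proved that forced mean curvature flow through a field of possibly impenetrable random obstacles homogenizes at rate $\eps^{1/9-}$ for almost every admissible driving force. Under the same hypotheses we obtain the rate $\eps^{1/3}$, up to logarithms and uniformly in the initial set.

The proof allows for a random curvature coefficient and for a mobility with long-range correlations. If the part of the mobility with range $\ell$ has size $\ell^{-\beta}$, $0<\beta\le\frac12$, and the effective speed is Lipschitz in the driving force, then the exponent is $\beta/(1+\beta)$ for isotropic media and $\beta/(1+2\beta)$ in general. We show that both exponents are optimal in this class, for every such $\beta$ and every dimension $d\ge2$.
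\end{abstract}
\maketitle

\section{Introduction}

A dislocation line or a domain wall that is pushed through a disordered material bends around the impurities and may leave some of them behind. A standard model prescribes its normal velocity as
\begin{equation}\label{eq:model}
V=H+F(x,\nu),\qquad F=F_{uni}-F_{obst},
\end{equation}
where $H$ is the mean curvature, $\nu$ is the normal, and the random forcing $F$ may be negative on the obstacles. On a large scale $\eps^{-1}$ one expects the front to follow a deterministic law $V=\ov v(\nu)$.

Fischer and Ingmanns \cite{FIa} established this for isotropic media with a finite range of dependence and an effective minimum speed. They bound the fluctuations of rescaled arrival times by $\eps^{1/2-}$, but their bound for the bias is only $\eps^{1/9-}$. We raise the second exponent to $1/3$. We also show that $1/3$ is the exact exponent in a larger class of media, in which the right-hand side of \eqref{eq:model} is multiplied by a weakly correlated mobility $M(x,\nu)$ and the fluctuations are still at most $\eps^{1/2-}$.

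\subsection{An application: Poisson obstacles}
Write $m_h(x,S)$ for the first time at which the evolution of $S$ meets $\ov B_h(x)$. A closed set is \emph{$h$-fat} if it is a union of closed balls of radius $h$, and \emph{fat} if this holds for some $h>0$. The following result improves the rate in \cite[Theorem 1.1]{FIa}.

\begin{theorem}\label{thm:poisson}
Let $d=2$ and $F_{obst}(x)=\max_i\varphi(|x-X_i|)$, where $\varphi$ is Lipschitz and supported in $[-1,1]$, and $(X_i)$ is a Poisson process of intensity $\rho$. Let $\rho_0,C_0$ be the constants of \cite[Theorem 1.3]{FIb} and let $\rho\le\rho_0$. For almost every $F_{uni}\ge C_0\sqrt\rho$ there are $\ov v,\kappa>0$ with the following property. For every $x$ and every nonempty fat set $S$ there is $C$ such that
\[
\Pm\Big[\big|\eps\, m_h(\eps^{-1}x,\eps^{-1}S)-\ov v^{-1}\dist(x,S)\big|>Ch^5\eps^{1/3}\Big]\le C\exp(-h^\kappa/C)
\]
whenever $\eps\le1/C$ and $|\log\eps|^C\le h\le\eps^{-1}$.
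\end{theorem}

\subsection{Set evolutions and arrival times}
Let $d\ge2$ and $\hat p=p/|p|$. For a constant $f$, which represents a change of the driving force, put
\begin{equation}\label{eq:G}
G_f(x,p,X)=M(x,\hat p)\Big(-\tr\big(A(x,\hat p)X\big)+\big(F(x,\hat p)+f\big)|p|\Big).
\end{equation}
Equation \eqref{eq:model} is the case $M=1$, $A(x,e)=\mathrm{Id}-e\otimes e$, $f=0$. The evolution of a closed set $S$ is $\RR^f_t(S)=\{w(\cdot,t)\le0\}$, where $w$ is the viscosity solution of $\partial_tw+G_f(x,\nabla w,D^2w)=0$ with initial datum $\dist(\cdot,S)$. The arrival time in the target $\ov B_h(x)$ is
\[
m^f_h(x,S)=\inf\{t\ge0:\RR^f_t(S)\cap\ov B_h(x)\ne\emptyset\}.
\]
We omit $f$ when it is zero or clear from the context. The arrival time at $x$ for the motion $V=\ov v(\nu)$ is denoted by $\ov m(x,S)$.

\subsection{The main results in brief}
Suppose that $\ov v$ is Lipschitz with respect to $f$ at $f=0$. In the isotropic case this is true for almost every driving force. Up to logarithms, we then obtain the following relative errors for arrival times.
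\[
\begin{array}{l|c|c|l}
&\text{isotropic}&\text{general}&\\\hline
\text{finite range of dependence}&\eps^{1/3}&\eps^{1/4}&\text{upper bounds}\\
\text{mobility with exponent }\beta\le\frac12&\eps^{\beta/(1+\beta)}&\eps^{\beta/(1+2\beta)}&\text{optimal}
\end{array}
\]
The first row is contained in the case $\beta=\frac12$ of the second. Our examples have infinite range of dependence, so we do not settle whether the first row can be improved to $\eps^{1/2}$. The examples do show that any improvement must use the finite range for more than the fluctuation bound.

\subsection{Structure of the paper}
Section~\ref{s:lit} discusses earlier work. Sections~\ref{s:ass} and~\ref{s:main} contain the assumptions and the precise statements, and Section~\ref{s:pre} collects basic facts. Section~\ref{s:fl} bounds the fluctuations and Section~\ref{s:bend} proves the main deterministic estimate. Flat and curved fronts are treated in Sections~\ref{s:flat} and~\ref{s:curved}. The examples are built in Section~\ref{s:opt}.

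\section{Related literature}\label{s:lit}

\subsection{Periodic media}
Lions and Souganidis \cite{LS} constructed correctors for \eqref{eq:model} under a condition on $F$ that gives Lipschitz estimates. Caffarelli and Monneau \cite{CM} treated every positive forcing in the plane and found a counterexample in higher dimensions; see also \cite{GK}. Jang \cite{Jan} obtained the rate $\eps^{1/8}$ under the Lions--Souganidis condition.

\subsection{Random media}
Armstrong and Cardaliaguet \cite{AC} proved homogenization with an algebraic rate for a finite range of dependence, under the same condition. Their fluctuation bound goes back to Kesten \cite{Kes} and to \cite{ACS}. Feldman \cite{Fel} obtained the rate $\eps^{1/3}$ for flat fronts in the plane with positive forcing. Obstacles were first allowed in \cite{FIa}, whose hypothesis of an effective minimum speed is verified for planar Poisson obstacles in \cite{FIb}. In first passage percolation the bias is at most $\eps^{1/2-}$ by a theorem of Alexander \cite{Ale}. His proof uses optimal paths, which are not available for \eqref{eq:model}.

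\subsection{Comparison with \cite{FIa}}
From \cite{FIa} we take the framework, the basic properties of set evolutions, the fluctuation bound for a finite range of dependence, and the reduction of the isotropic problem to balls and holes. Section~\ref{s:flat} is a version of the approximate additivity argument of \cite{AC,FIa}.

The new ingredient behind the rate is Proposition~\ref{prop:max}, which replaces the localization result \cite[Proposition 7.1]{FIa}. It is proved by an inf-convolution. Inf-convolutions over balls, paid for by a change of the forcing, are used in \cite{CM,Fel,GK,Jan}. Our contribution here is a kernel for which the price is linear in the slope of the perturbation, up to a logarithm, without any regularity of the solution. The passage to curved fronts combines the perturbed test function method \cite{Eva} with doubling of variables as in \cite{CL,CDI}.

\section{Setting and assumptions}\label{s:ass}

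\subsection{Admissible coefficients}
We assume $A=\sigma\sigma^\intercal$ with $\sigma$ symmetric, $A(x,e)e=0$, and $\frac12\le M\le2$. The norms of $\sigma,F,M$ in $C^{0,1}(\R^d\times\Sd)$ are bounded by a constant $\Lambda$.

\subsection{Barriers, stable sets and filling}
A relatively closed set $L\subset\R^d\times[0,T)$, with time slices $L_t$, is an \emph{inner barrier} if $1-\chi_L$ is a viscosity supersolution. Equivalently,
\begin{equation}\label{eq:barrier}
\partial_t\varphi+G_f^*(x,\nabla\varphi,D^2\varphi)\ge0
\end{equation}
at every point $(x,t)\in L$, $t>0$, at which the restriction to $L$ of a $C^2$ function $\varphi$ has a local maximum. Here $G_f^*=G_f$ for $p\ne0$, while $G_f^*(x,0,X)$ is the maximum of \eqref{eq:G} over all unit vectors in place of $\hat p$.

A closed set $S$ is \emph{stable} if $S\times[0,\infty)$ is an inner barrier. Given $h$, we let $\Fill S$ be the union of $S$ with those components of $S^c$ that lie in $S+\ov B_h$. This is a closed set, it is increasing in $S$, and its boundary lies in $S$. The relation $S'\subset_hS$ of \cite{FIa} is the inclusion $S'\subset\Fill S$.

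\subsection{Assumptions on the law}
Fix $0<\beta\le\frac12$ and $0<\eta\le1$.
\begin{itemize}
\item[(P1)] \textbf{Stationarity.} The law of $(M,A,F)$ is invariant under translations of $\R^d$.
\item[(P2)] \textbf{Finite range.} The restrictions of $(A,F)$ to two sets at distance at least $1$ are independent.
\item[\PB] \textbf{Decorrelation of the mobility.} $M$ is a function of independent random variables $\zeta=(\zeta_{k,z})_{k\ge0,z\in\Z^d}$, which are independent of $(A,F)$. Changing the variables of level at least $k$ changes $M$ uniformly by at most $\Lambda2^{-\beta k}$. The function $M(x,\cdot)$ depends only on the $\zeta_{k,z}$ with $|z-x|\le\Lambda2^k$.
\item[\PS] \textbf{Effective minimum speed.} There are $f_0,v,c_s,\alpha>0$ and $h_0\ge1$ as follows. For $|f|\le f_0$, $h\ge h_0$ and bounded $U\subset\R^d$ there is an event $E^f_h(U)$. It is decreasing in $U$, is measurable with respect to $\zeta$ and $(A,F)|_{U+\ov B_{\Lambda h}}$, and satisfies
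\[
\Pm[E_h^f(U)^c\mid\zeta]\le\Lambda(1+h^{-1}\diam U)^d\exp(-h^\alpha/\Lambda).
\]
On this event, every $h$-fat set $S$ with $\partial S\subset U$ has a subset $\Sigma\supset\{\dist(\cdot,S^c)\ge\Lambda h\}$ that is stable for $G_f$ and satisfies
\begin{equation}\label{eq:speed}
S\subset\Fill\RR^f_{c_sh}(\Sigma),\qquad(\RR^f_t(\Sigma)\cap U)+\ov B_h\subset\Fill\RR^f_{t+h/v}(\Sigma)\quad(t\ge0).
\end{equation}
\end{itemize}
To take expectations we use the truncated time $\tilde m^f_h(x,S)=\min\{m^f_h(x,S),\,v^{-1}\dist(x,S)+c_sh\}$. For $e\in\Sd$ define
\[
D_e(L,h)=\{x:x\cdot e=-h,\ |x+he|\le L\}+\ov B_h,\qquad a_f(r,L,h)=\frac1r\,\E\,\tilde m_h^f\big(re,D_e(L,h)\big).
\]
Fix $\vartheta_0\in(0,1)$ and a function $L(r)$ comparable to $r^{b_0}$ for some $b_0>1$, and set
\[
\mu_f(e)=\limsup_{r\to\infty}a_f(r,L(r),r^{\vartheta_0}),\qquad\mu=\mu_0,\qquad\ov v=1/\mu.
\]
\begin{itemize}
\item[\PH] \textbf{Continuity in the driving force.} $|\mu_f(e)-\mu(e)|\le\Lambda|f|^\eta$ for all $e$ and all $|f|\le f_0$.
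\end{itemize}
The medium is \emph{isotropic} if the law of the equation is invariant under rotations. In that case $\mu_f$ does not depend on $e$.

\begin{remark}\label{rem:FI}
The hypotheses of \cite[Theorem 4.2]{FIa} are the special case $M=1$, $\beta=\frac12$, with an isotropic medium and with $A$ independent of $x$. As observed in \cite[Remark 3.2]{FIa}, for an isotropic medium $\mu_f$ is a monotone function of one real variable. Hence \PH{} holds with $\eta=1$ at almost every driving force in an interval on which \PS{} holds.
\end{remark}

Constants $c,C>0$ depend only on $d$ and on the data in these assumptions, unless stated otherwise.

\section{Main results and strategy of the proof}\label{s:main}

\subsection{The main results}
Define
\[
\gamma=\Big(\frac2\eta+\frac1\beta-1\Big)^{-1},\qquad\gamma_*=\frac\gamma{1+\gamma}=\Big(\frac2\eta+\frac1\beta\Big)^{-1},\qquad\kappa=\frac{\min\{\alpha,1\}}4.
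\]

\begin{theorem}[Homogenization]\label{thm:main}
Assume \textup{(P1)}, \textup{(P2)}, \PB, \PS{} and \PH. Then $\ov v$ is positive and H\"older continuous. Let $N\ge C$ and $(\log N)^{2/\kappa}\le h\le N$. With probability at least $1-C\exp(-ch^\kappa)$, the following statements hold for all $x\in B_N$ and all nonempty $h$-fat sets $S$.
\begin{itemize}
\item[(i)] If the medium is isotropic and $S$ meets $B_N$, then
\[
|m_h(x,S)-\ov v^{-1}\dist(x,S)|\le Ch^5N^{1-\gamma}.
\]
\item[(ii)] Without isotropy, if $\partial S\subset B_N$, then $|m_h(x,S)-\ov m(x,S)|\le Ch^5N^{1-\gamma_*}$.
\end{itemize}
\end{theorem}

\begin{corollary}[Bias]\label{cor:bias}
Under the hypotheses of \cite[Theorem 4.2]{FIa}, fix $x$, a nonempty fat set $S$ and $\vartheta\in(0,1)$. For small $\eps$, with a constant that may depend on these,
\[
\Big|\E\big[\eps\,\tilde m_{\eps^{-\vartheta}}(\eps^{-1}x,\eps^{-1}S)\big]-\ov v^{-1}\dist(x,S)\Big|\le C\Big(\eps^{\frac\eta{2+\eta}}|\log\eps|^{10/\kappa}+\eps^{1-\vartheta}\Big).
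\]
\end{corollary}

The term $\eps^{1-\vartheta}$ is the rescaled radius of the target. The exponent obtained in \cite{FIa} is $(1+\frac4{1-\vartheta}+\frac4\eta)^{-1}$, which is strictly smaller than both exponents above for all $\vartheta$ and $\eta$.

\begin{theorem}[Optimality]\label{thm:opt}
Let $d\ge2$, $0<\beta\le\frac12$, $a\ge0$ and $A=a(\mathrm{Id}-e\otimes e)$. There are two media satisfying the assumptions of Theorem~\ref{thm:main} with $\eta=1$, each with a sequence $N=N_n\to\infty$, for which the following bounds hold with probability tending to one, for all $h\in[h_0,N^{1/2}]$.
\begin{itemize}
\item[(i)] The first medium is isotropic, has $F=1$, and
\[
m_h(2Ne_d,\ov B_N)-\ov m(2Ne_d,\ov B_N)\ge N^{1-\gamma}(\log N)^{-6}.
\]
\item[(ii)] The second has a deterministic forcing $F=F(e)>0$, and
\[
m_h(Ne_d,\ov B_h)-\ov m(Ne_d,\ov B_h)\ge N^{1-\gamma_*}(\log N)^{-6}.
\]
\end{itemize}
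\end{theorem}

\subsection{Strategy of the proof}
We ignore logarithms here. Suppose that we accept a relative error $\theta$. Over a distance $r=\theta^{-1/\beta}$, the arrival time of a flat front is affine up to an error $\theta r$. We want to use this front as a local barrier for a curved one.

For this purpose it is not necessary to cut off all influence from far away. It suffices to delay the flat front by $\theta r$ at the sides of the comparison region. We show that a delay of slope $\delta$ costs an increase of the forcing by $\delta$, and by \PH{} we can afford $\delta=\theta^{1/\eta}$. The region therefore has width $L=\theta r/\delta$. A front with radius of curvature $\varrho$ is flat enough there if $L^2/\varrho\le\theta r$, which means $\theta\ge\varrho^{-\gamma}$. For $\eta=1$ and $\beta=\frac12$ the width is $r$, whereas \cite{FIa} uses a width of about $r^{5/2}$.

In the isotropic case the relevant fronts are spheres, with $\varrho$ of order $N$. In general the limiting front must first be smoothed at a scale $\varrho$, and we minimize $\varrho+N\varrho^{-\gamma}$.

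\section{Preliminaries}\label{s:pre}

\subsection{Set evolutions}
We use the following known facts; see \cite{Gig} and \cite[Lemmas 5.2--5.5 and Appendix A]{FIa}.
\begin{itemize}
\item[(E1)] $\RR^f_t$ is a semigroup, is increasing in $S$ and $f$, and satisfies $\RR_t(S)\subset S+\ov B_{C(1+t)}$.
\item[(E2)] $(\RR_t(S))_t$ is an inner barrier and contains every inner barrier $L$ with $L_0\subset S$.
\item[(E3)] If $S$ is stable, then $\RR_t(S)$ is stable and increasing in $t$. If moreover $S'\subset\Fill S$, then $\RR_t(S')\subset\Fill\RR_t(S)$.
\end{itemize}
Arrival times are measurable by \cite[Lemma 6.4]{FIa}. By (E1) and the truncation, $c\le\mu_f\le1/v$. We also need four elementary observations.

\emph{Gluing.} Condition \eqref{eq:barrier} holds at a point of $L$ as soon as it holds there for some subset of $L$ containing that point. It always holds at interior points. In particular, $\Fill S$ is stable if $S$ is.

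\emph{Locality.} The evolution of $S$ up to time $t$ depends only on the coefficients in $S+\ov B_{C(1+t)}$. Indeed, if two equations agree there, then by (E1) each evolution is an inner barrier for the other equation.

\emph{Time change.} Let $\RR'$ be the evolution with another mobility $M'\ge M/(1+\theta)$ and the same $A,F,f$. The two equations have the same stable sets, and
\begin{equation}\label{eq:time}
\RR_t(S)\subset\RR'_{(1+\theta)t}(S)\qquad\text{for stable }S.
\end{equation}
To see this, note that test functions for an increasing barrier have $\partial_t\varphi\le0$. Hence $G_f^*\ge0$ in \eqref{eq:barrier}, and $\RR_{t/(1+\theta)}(S)$ is an inner barrier for $M'$.

\emph{The stationary equation.} We call a lower semicontinuous function $u$ with values in $(-\infty,\infty]$ an \emph{$f$-supersolution} in an open set $U$ if $G_f^*(x,\nabla\varphi,D^2\varphi)\ge1$ whenever $\varphi$ touches $u$ from below at a point $x\in U$. If $S$ is stable, then $u(x)=\inf\{t:x\in\RR_t(S)\}$ is an $f$-supersolution in $S^c$, as one sees by testing with $\varphi(x)-t$. Conversely, if $u$ is an $f$-supersolution in $U$, then $\{(x,t):u(x)\le t\}$ satisfies \eqref{eq:barrier} over $U$. This follows by applying the invariance under relabeling \cite[Theorem 4.2.1]{Gig} to $\min\{u(x)-t,1\}$.

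\subsection{Conventions and the filled front}
In Sections~\ref{s:pre}--\ref{s:curved}, $N$ is large, $h\le N$, and $h^\kappa\ge c(\log N)^2$. An event is \emph{likely} if its complement has probability at most $C\exp(-ch^\kappa)$. An intersection of $N^C$ likely events, with uniform constants, is likely. In every statement we may replace $N$ by a fixed power of $N$.

All points and boundaries that we consider lie well inside a ball $\mathbb B=B_{N^C}$. We say that $f$ is \emph{regular} for a given realization if $E_h^f(\mathbb B)$ occurs. For each $|f|\le f_0$ this is likely.

\begin{lemma}\label{lem:fill}
Let $f$ be regular, let $S$ be $h$-fat with $\emptyset\ne\partial S\subset\mathbb B$, and let $\Sigma$ be as in \PS. Put
\[
K_t=\Fill\RR_t(\Sigma),\quad u(x)=\inf\{t:x\in\RR_t(\Sigma)\},\quad\un u(x)=\inf\{t:x\in K_t\},\quad m=m_h(\cdot,S).
\]
The sets $K_t$ are stable and increasing, $\RR_s(K_t)\subset K_{t+s}$, and $\RR_t(S)\subset K_{t+c_sh}$. In $\frac12\mathbb B$,
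\begin{gather}
\min_{\ov B_h(x)}u\le\un u(x)\le u(x),\qquad|\un u-m|+|\tilde m_h(\cdot,S)-m|\le Ch,\label{eq:fill}\\
|m(x)-m(y)|\le C(|x-y|+h).\label{eq:lip}
\end{gather}
\end{lemma}

\begin{proof}
The statements about sets follow from (E3), gluing and \eqref{eq:speed}. The first part of \eqref{eq:fill} follows from $\RR_t(\Sigma)\subset K_t\subset\RR_t(\Sigma)+\ov B_h$.

Let $x,y\in\mathbb B$ with $x\in K_t$, $y\notin K_t$ and $|x-y|\le h$. The segment $[x,y]$ meets $\partial K_t\subset\RR_t(\Sigma)$, so $y\in K_{t+h/v}$ by \eqref{eq:speed}. By iteration, $|\un u(x)-\un u(y)|\le(|x-y|+h)/v$ for all $x,y\in\mathbb B$. Together with $\RR_t(\Sigma)\subset\RR_t(S)\subset K_{t+c_sh}$, this gives $m\le\un u\le m+Ch$ and $\un u\le v^{-1}\dist(\cdot,S)+Ch$. The remaining claims follow.
\end{proof}

\section{Fluctuation bounds for correlated mobilities}\label{s:fl}

\begin{proposition}\label{prop:fl}
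Let $S\subset B_N$ be $h$-fat, $|f|\le f_0$, $h\le r\le N$ and $\dist(x,S)\le r$. For $X=\tilde m_h^f(x,S)$, the event $|X-\E X|\le h^2r^{1-\beta}$ is likely.
\end{proposition}

\begin{proof}
Since $X\le C(\dist(x,S)+h)$, we may assume $\dist(x,S)\ge3h$. Put $q=h^\kappa$. We shall prove
\begin{equation}\label{eq:moment}
\|X-\E X\|_{L^q}\le Cqh(\log N)r^{1-\beta}.
\end{equation}
As $q\log N\le Ch^{3/8}$, the claim then follows from Markov's inequality.

\step{Step 1: The finite-range part.}
Proposition 6.1 of \cite{FIa} requires only a finite range of dependence and an effective minimum speed, and not stationarity. It therefore applies to $(MA,M(F+f))$ conditionally on $\zeta$, and gives
\[
\Pm\big[|X-\E[X|\zeta]|\ge s\big]\le C\exp\big(-cs/\sqrt{hr}\big)+C\exp(-ch^\alpha/\log N)\qquad(s>0).
\]
We have $X\le Cr$ and $h^\alpha/q\ge c(\log N)^6$. Hence $\|X-\E[X|\zeta]\|_{L^q}\le Cq\sqrt{hr}$. For the same reasons, realizations for which $f$ is not regular contribute at most $1$ to each $L^q$ norm below.

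\step{Step 2: Changing the mobility.}
Consider two realizations with the same $(A,F)$, both regular, such that $M/M'$ and $M'/M$ are at most $1+\theta$. Suppose that the two evolutions of $S$ agree up to a time $t_0\le Cr$. Then $\RR_t(\Sigma)\subset\RR'_t(S)\subset K'_{t+c_sh}$ for $t\le t_0$. Applying \eqref{eq:time} to $\RR_{t_0}(\Sigma)$, we get
\begin{equation}\label{eq:resample}
\RR_t(\Sigma)\subset K'_{t+c_sh+\theta(t-t_0)_+}\qquad(t\ge0).
\end{equation}
By Lemma~\ref{lem:fill} and symmetry, $|X-X'|\le C(h+\theta r)$.

Suppose in addition that $M=M'$ outside the $C\ell$-neighborhood of $\bigcup_{t\le t_0}\RR_t(S)$, where $h\le\ell\le2r$. By Lemma~\ref{lem:fill}, this neighborhood lies in $K'_{t_1}$ for some $t_1=t_0+C\ell$. Let $t_2=t_1+c_sh+\theta(t_1-t_0)$. By gluing and \eqref{eq:resample}, the family $K'_{t_2}\cup\RR_{t_1+s}(\Sigma)$, $s\ge0$, is an inner barrier for $M'$ starting from $K'_{t_2}$. Thus $\RR_{t_1+s}(\Sigma)\subset K'_{t_2+s}$. Using \eqref{eq:resample} for earlier times, and symmetry, we obtain
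\begin{equation}\label{eq:increment}
|X-X'|\le C(h+\theta\ell).
\end{equation}

\step{Step 3: One level.}
Fix $k$ with $2^k\le r$, put $\ell=2^k+h$, and freeze everything except the variables of level $k$. Let $\E_k$ denote integration over these variables. Let $Z_j$ be the finite set of sites $z\in\Z^d$ within distance $C\ell$ of $\bigcup_{t\le j\ell}\RR_t(S)$, and let $Z_{-1}=\emptyset$. Let $\mathcal F_j$ be generated by $Z_j$ and $(\zeta_{k,z})_{z\in Z_j}$.

For large $C$, locality and induction show that the variables outside $Z_j$ do not affect the evolution up to time $(j+1)\ell$. So $Z_{j+1}$ is $\mathcal F_j$-measurable. Given $\mathcal F_j$, the unrevealed variables are independent with their original laws. Moreover, $X$ is $\mathcal F_J$-measurable for some $J\le Cr2^{-k}$.

Let $X^{(j)}$ be obtained by resampling the variables in $Z_j\setminus Z_{j-1}$. The resampled configuration has the original law, and
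\[
\E_k[X|\mathcal F_j]-\E_k[X|\mathcal F_{j-1}]=\E_k[X-X^{(j)}|\mathcal F_j].
\]
Estimate \eqref{eq:increment} applies with $t_0=j\ell$ and $\theta=C2^{-\beta k}$. Hence this increment has $L^q(\Pm)$ norm at most $Ch2^{(1-\beta)k}$. The inequalities of Burkholder and Minkowski give
\[
\|X-\E_kX\|_{L^q}\le Cq\,h\,2^{(1-\beta)k}(r2^{-k})^{1/2}\le Cqh\,r^{1-\beta},
\]
where the last step uses $\beta\le\frac12$.

\step{Step 4: Summation.}
Resampling all levels with $2^k>r$ at once changes $X$ by at most $C(h+r^{1-\beta})$ in $L^q$, by the first part of Step 2 with $t_0=0$. Now integrate out $(A,F)$, then each level with $2^k\le r$, and finally the remaining levels. By independence and Jensen's inequality, the successive differences obey the bounds just proved. Their sum gives \eqref{eq:moment}.
\end{proof}

\section{Bending fronts by increasing the forcing}\label{s:bend}

This section is deterministic. We set $\Delta(\delta)=C_1\delta\log(1/\delta)$ for $0<\delta\le\delta_0$. The constants $C_1$ and $\delta_0$ are chosen in the next proof, and we decrease $\delta_0$ so that $\Delta(\delta_0)\le\min\{1,f_0/2\}$.

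\begin{lemma}[Bending]\label{lem:bend}
For each $\delta\le\delta_0$ there is a lower semicontinuous $g:\R^d\to[0,\infty]$, with $g(0)=0$ and $g=\infty$ outside $B_1$, that has the following property. Let $|f|\le f_0$. Let $u:\R^d\to[0,\infty]$ be lower semicontinuous and an $f$-supersolution in $U$, and let $\phi\in C^2$ satisfy $|\nabla\phi|,|D^2\phi|\le\delta$. Then
\[
w(y)=\phi(y)+\min_x\big(u(x)+g(y-x)\big)
\]
is an $(f+\Delta(\delta))$-supersolution in $U'=\{y\in U:\dist(y,\partial U)>1\}$.
\end{lemma}

\begin{proof}
Let $K\ge1$ be a constant to be chosen. In Steps 1 and 2, $C$ does not depend on $K$. Define
\[
\rho(P)=\int_0^P\frac{K\delta\,ds}{(\delta+s)(1+s)},\qquad\rho_\infty=\rho(\infty)=\frac{K\delta\log(1/\delta)}{1-\delta},
\]
and take $\delta_0$ so small that $\rho_\infty\le1$. Let $g(z)=\int_0^{|z|}\rho^{-1}(s)\,ds$ for $|z|<\rho_\infty$, and $g=\infty$ otherwise. The function $g$ is $C^2$ in $B_{\rho_\infty}$. It tends to infinity at the boundary of this ball, because $\int^\infty P\rho'(P)\,dP=\infty$. Thus $w$ is lower semicontinuous, and where it is finite the minimum is attained with $|y-x|<\rho_\infty$.

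\step{Step 1: Transfer of test functions.}
Let $\varphi$ touch $w$ from below at $y_0\in U'$, and let $x_0\in U$ be a minimizer. Put $\psi=\varphi-\phi$ and $z=y_0-x_0$. Then $u(x)+g(y-x)-\psi(y)$ has a local minimum at $(x_0,y_0)$, so
\[
p:=\nabla\psi(y_0)=\nabla g(z),\qquad Y:=D^2\psi(y_0)\le Z:=D^2g(z).
\]
For $\epsilon>0$ let $B=(Z-Y+\epsilon\,\mathrm{Id})^{-1}Z$. Up to a constant, the function
\[
x\mapsto\psi\big(y_0+B(x-x_0)\big)-g\big(z+(B-\mathrm{Id})(x-x_0)\big)
\]
touches $u$ from below at $x_0$. Its gradient there is $p$, and its Hessian $X$ satisfies
\begin{equation}\label{eq:matrix}
X\xi\cdot\xi\ge Y\xi'\cdot\xi'-\epsilon|\xi'|^2-Z(\xi'-\xi)\cdot(\xi'-\xi)\qquad(\xi,\xi'\in\R^d),
\end{equation}
because the right-hand side is largest for $\xi'=B\xi$.

Let $P=|p|$ and $q=\nabla\varphi(y_0)$, so that $|q-p|\le\delta$. Let $\nu_1=\hat p$; if $p=0$, let $\nu_1$ be a unit vector attaining $G_f^*(x_0,0,X)$. Let $\nu_2=\hat q$, or any unit vector if $q=0$. Write $\sigma_1,F_1$ for the values of $\sqrt M\sigma$ and $M(F+f)$ at $(x_0,\nu_1)$, and $\sigma_2,F_2$ for their values at $(y_0,\nu_2)$.

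The supersolution property of $u$ reads $-\tr(\sigma_1^\intercal X\sigma_1)\ge1-F_1P$. For $\tau\ge1$, insert the columns of $\tau\sigma_1$ and $\sigma_2$ for $\xi$ and $\xi'$ in \eqref{eq:matrix}, and sum. With $W=\sigma_2-\tau\sigma_1$ we get
\begin{equation}\label{eq:trace}
-\tr(\sigma_2^\intercal Y\sigma_2)\ge\tau^2(1-F_1P)-\tr(W^\intercal ZW)-C\epsilon.
\end{equation}

\step{Step 2: The error terms.}
We have $|z|=\rho(P)=:\rho$. The matrix $Z$ has eigenvalue $1/\rho'(P)$ in the direction $\nu_1$ and eigenvalue $P/\rho$ on $\nu_1^\perp$. At $P=0$ both are $1/K$. Put $\lambda=\delta/(\delta+P)$. Then $|\nu_1-\nu_2|\le\min\{2,2\delta/P\}\le4\lambda$, and the concavity of $\rho$ gives
\begin{equation}\label{eq:concave}
\frac\rho P\ge\rho'(P)=\frac{K\lambda}{1+P}.
\end{equation}
Since $\sigma_i^\intercal\nu_i=0$, we have $|W^\intercal\nu_1|\le C\lambda$. Also $|W|\le C(\lambda+\rho+\tau-1)$. Using \eqref{eq:concave} and $\lambda P\le\delta$, we find
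\[
\tr(W^\intercal ZW)\le\frac{C\lambda}K+C\delta+C\rho P+C(\tau-1)^2\frac P\rho.
\]
Further, $F_2|q|\ge F_1P-C\rho P-C\delta$. The additional forcing $\Delta=\Delta(\delta)$ contributes at least $\Delta P/2-\delta$, and $D^2\phi$ contributes at least $-C\delta$. So \eqref{eq:trace} yields
\begin{multline*}
G^*_{f+\Delta}\big(y_0,q,D^2\varphi(y_0)\big)-1\\
\ge(\tau^2-1)(1-F_1P)-C(\tau-1)^2\frac P\rho+\Big(\frac\Delta2-C\rho_\infty\Big)P-\frac{C\lambda}K-C\delta-C\epsilon.
\end{multline*}

\step{Step 3: Choice of the parameters.}
Fix $P_0\in(0,1]$, depending only on the data, with $|F_1|P_0\le\frac12$.

If $P\le P_0$, take $\tau=1+c\rho/P$ with $c$ small. By \eqref{eq:concave}, the first two terms on the right add up to at least $cK\lambda/4$. Since $\delta\le2\lambda$, this exceeds $C\lambda/K+C\delta$ once $K$ is large. This fixes $K$.

If $P>P_0$, take $\tau=1$ and note that $\lambda\le\delta/P_0$. For large $C_1$, the third term is nonnegative for every $P$, and it exceeds $C\lambda/K+C\delta$ for $P>P_0$.

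In both cases the right-hand side is at least $-C\epsilon$, and we let $\epsilon\to0$.
\end{proof}

\begin{proposition}[A maximum principle for arrival times]\label{prop:max}
Let $\delta\le\delta_0$, and let $f_1,f_2\in[-f_0,f_0]$ be regular with $f_2\ge f_1+\Delta(\delta)$. Let $m_i=m_h^{f_i}(\cdot,S_i)$, with $S_i$ as in Lemma~\ref{lem:fill}. Let $U\subset\frac14\mathbb B$ be open and disjoint from $S_1$. For every $x_0\in U$ there is $x\in\partial U$ with
\begin{equation}\label{eq:max}
\big(m_2(x_0)-m_2(x)\big)_++\delta|x-x_0|\le m_1(x_0)-m_1(x)+Ch.
\end{equation}
\end{proposition}

\begin{proof}
If $\dist(x_0,\partial U)\le3h$, a nearest boundary point works by \eqref{eq:lip}. Otherwise $\ov B_h(x_0)\subset U'$. Let $u_1$ belong to $(S_1,f_1)$, and let $K_t,\un u_2$ belong to $(S_2,f_2)$, as in Lemma~\ref{lem:fill}.

Apply Lemma~\ref{lem:bend} to $u_1$ and $\phi=\delta\sqrt{1+|\cdot-x_0|^2}$. The result is an $f_2$-supersolution $w$ in $U'$. By \eqref{eq:fill} and \eqref{eq:lip},
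\begin{equation}\label{eq:w}
w\ge m_1+\delta|\cdot-x_0|-Ch\ \text{ on }\ov{U'},\qquad w(y_0)\le m_1(x_0)+Ch\ \text{ for some }y_0\in\ov B_h(x_0).
\end{equation}
No constant can touch a supersolution from below, so the minimum of $w$ over $\ov{U'}$ is attained on $\partial U'$. Put $T=m_2(x_0)$ and
\[
b=1+\sup_{\partial U'}\big(\min\{\un u_2,T\}-w\big).
\]
Then $b$ is finite and $w+b\ge1$ on $\ov{U'}$.

We claim that $\{y\in\ov{U'}:w(y)+b\le t\}\subset K_t$ for $0\le t<T$. For $t=0$ the set on the left is empty. Assume the claim at time $t$ and consider
\[
L_s=K_t\cup\{y\in\ov{U'}:w(y)+b\le t+s\},\qquad0\le s<\min\{1,T-t\}.
\]
By the choice of $b$, any point of the second set that lies on $\partial U'$ has $\un u_2<t$, and so belongs to the stable set $K_t$. By gluing, $L$ is an inner barrier for $f_2$, with $L_0=K_t$. Hence $L_s\subset\RR_s^{f_2}(K_t)\subset K_{t+s}$, and the claim follows by iteration.

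The claim says that $\min\{\un u_2,T\}\le w+b$ in $U'$. At $y_0$ this gives $T\le m_1(x_0)+b+Ch$. Choose $y\in\partial U'$ that attains the supremum in $b$ up to $1$. By \eqref{eq:w},
\[
T-\min\{m_2(y),T\}+\delta|y-x_0|\le m_1(x_0)-m_1(y)+Ch.
\]
Moving $y$ by distance $1$ to $\partial U$ proves \eqref{eq:max}.
\end{proof}

\section{Flat fronts and the homogenized speed}\label{s:flat}

\begin{lemma}[Comparison of scales]\label{lem:scales}
Fix $e$. Let $h\le r\le R\le N$, $h\le h'\le R$ and $1/N\le\delta\le\delta_0$. Let $C_2r/\delta\le L\le N$ and $C_2R/\delta\le L'\le N$, where $C_2$ is a large constant. If $f_1,f_2\in[-f_0,f_0]$ and $f_2\ge f_1+\Delta(\delta)$, then
\[
a_{f_2}(R,L',h')\le a_{f_1}(r,L,h)+\mathcal E,\qquad a_{f_2}(r,L,h)\le a_{f_1}(R,L',h')+\mathcal E,
\]
where $\mathcal E=C\big(h^2r^{-\beta}+(r+h')/R\big)$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the sum of $r\Z e$ and a unit lattice in $e^\perp$. Put $w_z^i=m_h^{f_i}(\cdot,z+D_e(L,h))$ and $W^i=m_h^{f_i}(\cdot,D_e(L',h'))$. By stationarity and Proposition~\ref{prop:fl}, it is likely that $f_1,f_2$ are regular and
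\[
|w_z^i(z+re)-r\,a_{f_i}(r,L,h)|\le Ch^2r^{1-\beta}\qquad(z\in\mathcal L\cap B_{N^3},\ i=1,2).
\]
On this event, starting from $x_n=nre$ with $n=\lfloor R/r\rfloor$, we construct points $x_j\in\mathcal L$ with $x_j\cdot e=jr$. Given $x_j$ with $j\ge1$, put $z=x_j-re$. Apply Proposition~\ref{prop:max} at $x_j$ in $U=B_{N^3}\cap\{(\cdot-z)\cdot e>0\}$, to the pair $(m_1,m_2)$ specified below. This gives a point $x\in\partial U$. In both cases the points will stay in $B_{CR/\delta}$, so $x$ lies on the flat part of $\partial U$. We let $x_{j-1}$ be a nearest lattice point in that plane.

For the first inequality take $(m_1,m_2)=(w_z^1,W^2)$. Then \eqref{eq:max} gives $\delta|x-x_j|\le Cr$ and
\[
W^2(x_j)\le W^2(x_{j-1})+w_z^1(x_j)+Ch.
\]
In particular $|x_0|\le CR/\delta\le L'$, so $W^2(x_0)=0$. Summing, we get $W^2(Re)\le R\,a_{f_1}(r,L,h)+R\mathcal E$.

For the second take $(m_1,m_2)=(W^1,w_z^2)$. Now $\delta|x-x_j|\le W^1(x_j)-W^1(x)+Ch$, and by telescoping the points again stay in $B_{CR/\delta}$. If $|x-z|\le L$, then $w_z^2(x)=0$. Otherwise $\delta|x-x_j|\ge C_2r\ge w_z^2(x_j)$. In either case \eqref{eq:max} gives
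\[
W^1(x_j)\ge W^1(x_{j-1})+w_z^2(x_j)-Ch.
\]
Summing, we get $W^1(Re)\ge R\,a_{f_2}(r,L,h)-R\mathcal E$.

By Lemma~\ref{lem:fill}, $W^i(Re)$ differs from $\tilde m_{h'}^{f_i}(Re,D_e(L',h'))$ by at most $Ch'$. It remains to take expectations; the complement of our event contributes at most $1$.
\end{proof}

Let $D_e^N=D_e(N^{2+1/\eta},h)$.

\begin{proposition}[Flat fronts]\label{prop:flat}
Let $|f|\le f_0/2$, $e\in\Sd$ and $z\in\R^d$. It is likely that
\[
\big|m_h^f(z+x,z+D_e^N)-\mu(e)\,x\cdot e\big|\le C\big(h^2r^{1-\beta}+|f|^\eta r\big)
\]
for all $r\in[1,N]$ and all $x\in B_N$ with $0\le x\cdot e\le r$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:mean}
|a_f(r,L,h)-\mu(e)|\le C(h^2r^{-\beta}+|f|^\eta)\qquad\text{if }h\le r\le N,\quad\tfrac12\le L/N^{2+1/\eta}\le2.
\end{equation}
Put $R_1=N^{4/\beta}$ and $R_{j+1}=R_j^2$. For large $R$, choose $J$ with $R_J^2\le R^{\vartheta_0}<R_J^4$. Apply Lemma~\ref{lem:scales} to consecutive members of the list
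\[
(r,L,h),\qquad\big(R_j,R_j^{2+1/\eta},R_j^{\beta/4}\big)_{1\le j\le J},\qquad\big(R,L(R),R^{\vartheta_0}\big).
\]
Each time, a fixed power of $N$ or of $R_j$ plays the role of $N$. The first link has $\delta=CN^{-1-1/\eta}$ and $\mathcal E\le Ch^2r^{-\beta}$. The link from $R_j$ to $R_{j+1}$ has $\delta=CR_j^{-1-1/\eta}$ and $\mathcal E\le CR_j^{-\beta/2}$. In the last link, $\delta$ and $\mathcal E$ tend to zero as $R\to\infty$.

The changes of forcing add up to at most $s=N^{-1/\eta}$, and $a_f$ is nonincreasing in $f$. Letting $R\to\infty$, we obtain
\[
\mu_{f+s}(e)-Ch^2r^{-\beta}\le a_f(r,L,h)\le\mu_{f-s}(e)+Ch^2r^{-\beta}.
\]
Now \PH{} gives \eqref{eq:mean}.

By stationarity we may take $z=0$. For $x\in B_N$ let $x'$ be its projection to $e^\perp$. Then
\[
x'+D_e(\tfrac12N^{2+1/\eta},h)\subset D_e^N\subset x'+D_e(2N^{2+1/\eta},h).
\]
So (E1), Proposition~\ref{prop:fl} and \eqref{eq:mean} prove the estimate at all $x\in\Z^d\cap B_N$ with $x\cdot e\ge h$. It extends to the other points by \eqref{eq:lip}.
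\end{proof}

\begin{lemma}\label{lem:holder}
If $|e-e'|\le c$, then $|\mu(e)-\mu(e')|\le C\Delta(C|e-e'|)^\eta$.
\end{lemma}

\begin{proof}
Fix $\delta=C_3|e-e'|>0$ with $C_3$ large. Take $h=N^{\beta/4}$ and $r=c\delta N$. Let $m_1=m_h^{-\Delta(\delta)}(\cdot,D_e^N)$ and $m_2=m_h(\cdot,D_{e'}^N)$. Apply Proposition~\ref{prop:max} at $re$ in $B_N\cap\{x\cdot e>0\}$.

Since $\delta|x-re|\le Cr$, the resulting point has $x\cdot e=0$. Hence $m_2(x)\le C|e-e'||x|+Ch\le\delta|x|+Ch$, and \eqref{eq:max} gives $m_2(re)\le m_1(re)+Ch$. We insert Proposition~\ref{prop:flat}, divide by $r$ and let $N\to\infty$. This gives $\mu(e')\,e\cdot e'\le\mu(e)+C\Delta(\delta)^\eta$. Now exchange $e$ and $e'$.
\end{proof}

\section{Curved fronts and the proof of Theorem~\ref{thm:main}}\label{s:curved}

\subsection{Arrival times are approximate viscosity solutions}
Put $\omega(\varrho)=h^5\varrho^{-\gamma}$ and $\varrho_0=h^{5/\gamma}$, so that $\omega(\varrho_0)=1$.

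\begin{proposition}\label{prop:test}
It is likely that the following holds for all $h$-fat $S$ with $\emptyset\ne\partial S\subset B_N$ and all $x_0\in B_N$, $\varrho\in[\varrho_0,N]$, $e\in\Sd$ and $s\ge0$. Write $m=m_h(\cdot,S)$ and
\[
B=B_{\varrho\omega(\varrho)}(x_0),\qquad t(x)=e\cdot(x_0-x),\qquad Q(x)=1+|x-x_0|^2/\varrho.
\]
\begin{itemize}
\item[(a)] If $(m(x_0)-m)_+\ge st-Q$ in $B$, then $s\le\mu(e)+\omega(\varrho)$.
\item[(b)] If $B\cap S=\emptyset$ and $m(x_0)-m\le st+Q$ in $B$, then $s\ge\mu(e)-\omega(\varrho)$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a power of two $\theta$ with $\theta\le(h^4/\varrho)^\gamma<2\theta$, and set
\[
r=\theta^{-1/\beta},\qquad\delta=\theta^{1/\eta},\qquad E=h^3\theta r,\qquad L=4E/\delta.
\]
The definition of $\gamma$ says that $\theta r=\delta^2\theta^{-1/\gamma}$. Since $\gamma\le\frac13$ and $\delta\le\theta$, it follows that
\begin{equation}\label{eq:param}
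h^3\le E\le h^{-2/3}\omega(\varrho)r,\qquad4r\le L\le C\theta\varrho/h,\qquad L^2/\varrho\le CE/h.
\end{equation}

In (a) we may replace $s$ by $\min\{s,\mu(e)+2\}$, and in (b) we may assume $s\le\mu(e)$. By Lemma~\ref{lem:holder} we can then move $e$ to a fixed net of $N^C$ directions. This changes $st$ by at most $1$ in $B$, and $\mu=\mu(e)$ by at most $1/N$. We work on the likely event on which Proposition~\ref{prop:flat} holds for all directions in the net, all $z\in\Z^d\cap B_{2N}$, and $f=\pm\Delta(\delta)$ for each possible $\theta$. We also require that these values of $f$, as well as $0$ and $f_0$, are regular.

Let $U=B_L(x_0)\cap\{|t|<r\}$. By \eqref{eq:param}, $\ov U\subset B$ and $Q\le CE/h$ on $\ov U$. Choose $z\in\Z^d$ nearest to $x_0-2re$ and put $w^\pm=m_h^{\pm\Delta(\delta)}(\cdot,z+D_e^N)$. The set $z+D_e^N$ is disjoint from $U$. As $\Delta(\delta)^\eta\le C\theta\log N$, Proposition~\ref{prop:flat} gives
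\[
|w^\pm(x_0)-w^\pm-\mu t|\le CE/h\qquad\text{on }\ov U.
\]

\step{Proof of (a).}
We may assume $s\ge\mu$. Proposition~\ref{prop:max} with $(m_1,m_2)=(w^-,m)$ yields a point $x\in\partial U$ at which
\[
(st-E)_++\delta|x-x_0|\le\mu t+E.
\]
Hence $|x-x_0|\le2E/\delta<L$, and so $t=\pm r$. For $t=-r$ the right-hand side is negative. Thus $t=r$ and $s\le\mu+2E/r$, which suffices by \eqref{eq:param}.

\step{Proof of (b).}
We may assume $s\le\mu$. With $(m_1,m_2)=(m,w^+)$ we find a point $x\in\partial U$ at which
\[
(\mu t-E)_++\delta|x-x_0|\le st+E.
\]
As before, $t=\pm r$. If $t=r$, then $s\ge\mu-2E/r$, as required.

If $t=-r$, then $sr\le E$, and so $m(x_0)-m\le2E$ on $\ov B_r(x_0)$. Apply Proposition~\ref{prop:max} in $B_r(x_0)$ with $\delta_0$ in place of $\delta$, $m_1=m$ and $m_2=m_h^{f_0}(\cdot,S)$. It gives $\delta_0r\le2E+Ch$, which contradicts \eqref{eq:param}.
\end{proof}

From now on we work on the event of Proposition~\ref{prop:test}, with $N^2$ in place of $N$. By \eqref{eq:lip}, both errors in Theorem~\ref{thm:main} are at most $CN$. We may therefore assume $\omega(N)\le c$ in (i) and $\omega(N^{1-\gamma_*})=h^5N^{-\gamma_*}\le c$ in (ii).

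\subsection{Proof of Theorem~\ref{thm:main}(i)}
Here $\mu$ is constant. For a large constant $K$, define $r_0$ by $K\omega(r_0)=\mu$, and let
\[
\psi_\pm(0)=0,\qquad\psi_\pm'(r)=\mu\pm K\omega(\max\{r,r_0\}).
\]
Then $|\psi_\pm(r)-\mu r|\le CKh^5r^{1-\gamma}$. The function $\psi_-(|x|)$ is $C^{1,1}$, with Hessian bounded by $C/\max\{|x|,r_0\}$. The same holds for $\psi_+(|x|)$ in $\{|x|>r_0/2\}$. This constant $C$ is independent of $K$.

So there is $C_4$, independent of $K$, with the following property. If $|x_0|=r$ and $\varrho=\max\{r,r_0\}/C_4$, then $\psi_-(|x|)$ differs from its tangent plane at $x_0$ by at most $|x-x_0|^2/\varrho$ in $B_\varrho(x_0)$. If $r\ge r_0$, so does $\psi_+(|x|)$. Fix $K>C_4^\gamma\max\{1,\mu\}$. Then
\begin{equation}\label{eq:strict}
\varrho\ge\varrho_0,\qquad|\psi'_\pm(r)-\mu|>\omega(\varrho),\qquad r_0\le C\varrho_0\le Ch^5N^{1-\gamma}.
\end{equation}
Fix $x\in B_N$ and let $R=\dist(x,S)\le2N$. We may assume $R>0$.

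\step{Upper bound.}
There is a ball $\ov B_h(y)\subset S$ with $|x-y|\le R+h$. Let $m=m_h(\cdot,\ov B_h(y))$ and $T=m(x)\le CN$. Choose $x_0$ that maximizes $\min\{m,T\}-\psi_+(|\cdot-y|)$ up to $1$. Then $r=|x_0-y|\le CN$.

If $r\ge r_0$, the hypothesis of Proposition~\ref{prop:test}(a) holds with $s=\psi_+'(r)$ and $e=(x_0-y)/r$. This contradicts \eqref{eq:strict}. So $r<r_0$, and the supremum is at most $Cr_0$. Therefore
\[
m_h(x,S)\le m(x)\le\psi_+(R+h)+Cr_0\le\mu R+Ch^5N^{1-\gamma}.
\]

\step{Lower bound.}
Let $m=m_h(\cdot,\R^d\setminus B_R(x))$. Choose $x_0$ that minimizes $m+\psi_-(|\cdot-x|)$ over $\ov B_R(x)$ up to $1$, and put $r=|x_0-x|$.

If $r+\varrho\omega(\varrho)\le R$, the hypothesis of Proposition~\ref{prop:test}(b) holds with $s=\psi_-'(r)$ and $e=(x-x_0)/r$, where $e$ is arbitrary if $r=0$. This again contradicts \eqref{eq:strict}. Hence $r\ge R-Ch^5N^{1-\gamma}$, and
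\[
m_h(x,S)\ge m(x)\ge\psi_-(r)-1\ge\mu R-Ch^5N^{1-\gamma}.
\]
This proves (i).\qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
The function $\mu$ is H\"older continuous by Lemma~\ref{lem:holder}, and $c\le\mu\le C$. By the standard first-order theory, $\ov m=\ov m(\cdot,S)$ is Lipschitz, is comparable to $\dist(\cdot,S)$, and is a viscosity solution of $\ov v(\widehat{\nabla\ov m})|\nabla\ov m|=1$ in $S^c$.

Put $m=m_h(\cdot,S)$, $\varrho=N^{1-\gamma_*}$ and $\omega=\omega(\varrho)$. Choose $T=CN$ with $m,\ov m\le T$ in $B_N$. Choose $\lambda=1+C\omega$ such that $\lambda\mu>\mu+\omega$ and $\mu/\lambda<\mu-\omega$. Define
\begin{align*}
\Psi_+(x,y)&=\min\{m(x),T\}-\lambda\ov m(y)-|x-y|^2/\varrho,\\
\Psi_-(x,y)&=\lambda^{-1}\min\{\ov m(y),T\}-m(x)-|x-y|^2/\varrho.
\end{align*}
It suffices to show that $\sup\Psi_\pm\le C_5\varrho$. Indeed, taking $x=y\in B_N$ then gives $|m-\ov m|\le C(\omega N+\varrho)\le Ch^5N^{1-\gamma_*}$.

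Suppose that one of these bounds fails, with $C_5$ large. Choose $x_0$ that maximizes $\max_y\Psi_\pm(\cdot,y)$ up to $1$, and let $y_0$ maximize $\Psi_\pm(x_0,\cdot)$. Then $|x_0-y_0|\le C\varrho$, because $\ov m$ is Lipschitz. For $\Psi_+$ we have $\ov m(y_0)\le T$ and $m(x_0)\ge C_5\varrho-1$. For $\Psi_-$ we have $m(x_0)\le T$ and $\ov m(y_0)\ge C_5\varrho-1$. In both cases (E1) and \eqref{eq:lip} show that $x_0\in B_{CN}$, and that $x_0$ and $y_0$ have distance more than $\varrho$ from $S$.

For $\Psi_+$, the vector $p=2(x_0-y_0)/\varrho$ is a subgradient of $\lambda\ov m$ at $y_0$, so $|p|\ge\lambda\mu(\hat p)$. The inequality $\Psi_+(\cdot,y_0)\le\Psi_+(x_0,y_0)+1$ implies the hypothesis of Proposition~\ref{prop:test}(a) with $se=p$. This contradicts the choice of $\lambda$.

For $\Psi_-$, write $2(y_0-x_0)/\varrho=se$ with $s\ge0$ and $e\in\Sd$. This vector is a supergradient of $\lambda^{-1}\min\{\ov m,T\}$ at $y_0$. By homogeneity, $\min\{\ov m,T\}$ is a subsolution, being a limit of functions $\psi(\ov m)$ with $0<\psi'\le1$. Hence $s\le\mu(e)/\lambda$. This contradicts Proposition~\ref{prop:test}(b).\qed

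\subsection{Proofs of Corollary~\ref{cor:bias} and Theorem~\ref{thm:poisson}}
For the corollary, apply Theorem~\ref{thm:main}(i) with $N=C/\eps$ and $h=(\log N)^{2/\kappa}$, and note that $\gamma=\eta/(2+\eta)$. For $h'=\eps^{-\vartheta}$ we have $m_{h'}(x,\cdot)=\min_{|y-x|\le h'-h}m_h(y,\cdot)$, which adds an error $Ch'$. Truncation does not increase the error, because $\ov v\ge v$. The exceptional event has probability smaller than any power of $\eps$.

For Poisson obstacles, (P1), isotropy and, after rescaling, (P2) are clear. By \cite[Theorem 1.3]{FIb}, the box criterion of that paper holds for $F_{uni}\ge C_0\sqrt\rho$. By \cite[Theorem 1.1]{FIb}, it implies an effective minimum speed. The criterion is preserved when the forcing increases, so the constants are locally uniform for $F_{uni}>C_0\sqrt\rho$. Theorem~\ref{thm:poisson} now follows from Remark~\ref{rem:FI} and Theorem~\ref{thm:main}(i).\qed

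\section{Optimality and the proof of Theorem~\ref{thm:opt}}\label{s:opt}

We prescribe a family of flat fronts and define the mobility so that they are exact solutions. The medium consists of scatterers that every one of these fronts leaves on time. We then show that the same scatterers delay curved fronts.

Let $\Gamma=\{p:F(\hat p)|p|=1\}$. In case (i), $F=1$ and $\Gamma$ is the unit sphere. In case (ii), we choose a smooth $F>0$ such that $\Gamma$ is convex and contains the disk $\{(q,1):|q|\le\frac12\}$. In both cases $\Gamma$ contains the points $P(q)=(q,\pi(q))$, $|q|\le\frac12$, where $\pi(q)=\sqrt{1-|q|^2}$ or $\pi=1$, respectively.

\subsection{The medium}
For large $n$ let $\ell_n=2^{4^n}$, $\theta_n=\ell_n^{-\beta}$ and $b_n=\epsilon2^{-n}\theta_n\ell_n$, where $\epsilon>0$ is a small constant. Placing small bumps on a maximal $\theta_n$-separated set, we get a smooth function $g_n:\Sd\to[0,1]$ with three properties:
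\begin{itemize}
\item $|\nabla g_n|\le C/\theta_n$;
\item $g_n$ takes the value $1$ in every closed cap of radius $\theta_n$;
\item at least half of the sphere has distance at least $c\theta_n$ from the support of $g_n$.
\end{itemize}
Independently for each $n$, take a Poisson process of intensity $2^{-n}\ell_n^{-d}$, and mark each point $X$ with an independent uniform rotation $O$. Retain the points that have no other point of the same process within distance $3\ell_n$. Fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $\ov B_{1/2}$. For $P\in\Gamma$ set
\[
\phi_n(x,P)=b_n\sum_{(X,O)\text{ retained}}g_n(O\hat P)\,\chi\Big(\frac{x-X}{\ell_n}\Big),\qquad\Phi_P(x)=P\cdot x+\sum_n\big(\phi_n(x,P)-\phi_n(0,P)\big).
\]
Then $0\le\phi_n\le b_n$ and $|\Phi_P(x)-P\cdot x|\le C|x|^{1-\beta}$. The fields $\nabla_x\phi_n$ and $D_x^2\phi_n$ are bounded by $C\epsilon2^{-n}\theta_n$, and their $C^1$ norms in $(x,P)$ are at most $C\epsilon2^{-n}$.

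For small $\epsilon$, the map $P\mapsto\widehat{\nabla\Phi_P(x)}$ is therefore a diffeomorphism from $\Gamma$ to $\Sd$, and its inverse is uniformly Lipschitz in both variables. So there is a unique mobility $M$ with
\begin{equation}\label{eq:exact}
G_0(x,\nabla\Phi_P,D^2\Phi_P)=1\qquad(x\in\R^d,\ P\in\Gamma).
\end{equation}
It is uniformly Lipschitz, satisfies $|M-1|\le C\epsilon$, is stationary, and in case (i) is isotropic. A uniform change of size $s$ in $(\nabla\Phi_P,D^2\Phi_P)_P$ changes $M$ by at most $Cs$. Hence \PB{} holds, with $\zeta_{4^n,z}$ the $n$th marked process in $z+[0,1)^d$. Assumption (P2) is trivial.

\begin{lemma}\label{lem:example}
This medium satisfies \PS, and \PH{} with $\eta=1$. Moreover, $\ov v\ge F$.
\end{lemma}

\begin{proof}
For small $f_0$ we have $F+f\ge c_0>0$. Let $h_0=1+2a(d-1)/c_0$. Balls of radius at least $h_0$ that expand at a speed in $[0,c_0/4]$ are inner barriers. Thus every $h_0$-fat set $S$ is stable, and its exact arrival time satisfies $u^f\le4c_0^{-1}\dist(\cdot,S)$.

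We prove a Lipschitz bound in the spirit of \cite{LS}. Let $w(y)=\min_x(u^f(x)+K|y-x|)$ with $K>4/c_0$. Suppose that $\varphi$ touches $w$ from below at $y_0\notin S$. Then any minimizer $x_0$ lies outside $S$. If $x_0=y_0$, then $\varphi$ also touches $u^f$, and the supersolution inequality holds.

Otherwise put $z=y_0-x_0$, so that $\nabla\varphi(y_0)=K\hat z$. For $0<\tau<1$, test $u^f$ at $x_0$ with $\varphi(y_0+(x-x_0)/\tau)-K|z+(1/\tau-1)(x-x_0)|$. With $M_0=M(x_0,\hat z)$ this gives
\[
\frac{G_f(y_0,\nabla\varphi,D^2\varphi)}{M(y_0,\hat z)}\ge\frac1{M_0}+(1-\tau^2)\Big(c_0K-\frac1{M_0}\Big)-a(d-1)(1-\tau)^2\frac K{|z|}.
\]
Choose $1-\tau=c\min\{1,|z|\}$ with $c$ small. The right-hand side is then at least $1/M_0+c'K\min\{1,|z|\}$, which exceeds $1/M(y_0,\hat z)$ for large $K$.

So $w$ is an $f$-supersolution in $S^c$. By gluing and (E2), $u^f\le w$, which means that $u^f$ is $K$-Lipschitz. Hence \PS{} holds surely, with $\Sigma=S$ and $v=1/K$. It also follows that $(1+C|f-f'|)u^f$ is an $f'$-supersolution if $f_0$ is small, and therefore dominates $u^{f'}$. This gives \PH{} with $\eta=1$.

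Finally, let $P\in\Gamma$, $e=\hat P$ and $\delta>0$ small. By \eqref{eq:exact}, the function
\[
W=(1+C\delta)\big(\Phi_P+\delta\sqrt{1+|x|^2}\big)+C_\delta
\]
is a $0$-supersolution. For large $C_\delta$ it is at least $1+\delta|x|/2$ on $\{x\cdot e\ge0\}$. So $D_e(L,h)\cup\{x\cdot e\ge0,\ W\le t\}$ is an inner barrier for $t<\delta L/2$. As $L(r)/r\to\infty$, we get $\mu(e)\le\lim_rW(re)/r\le|P|+C\delta$. Since $|P|=1/F(e)$, this proves $\ov v\ge F$.
\end{proof}

Under $V=F(\nu)$, the arrival time from the origin is $\max_{P\in\Gamma}P\cdot x$. By Lemma~\ref{lem:example}, both homogenized times in Theorem~\ref{thm:opt} are therefore at most $N$.

\subsection{The delay of a curved front}
Fix $n$ and write $\ell,\theta,b$ for $\ell_n,\theta_n,b_n$. Put $\lambda=\log\ell\ge2^n$ and $Q=c_1b/\theta^2$, where $c_1$ is a small constant. We use the following parameters.
\[
\begin{array}{c|cccc}
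&N&S&z_0&c_S\\\hline
\text{(i)}&Q&\ov B_N&N+1&N+2b\\
\text{(ii)}&Q/\theta&\ov B_h&N^{1/2}+1&CN^{1/2}+2b
\end{array}
\]
Then $N\le\ell^2$. For $0\le j\le J=\lfloor N/(2\ell\lambda^3)\rfloor$, put $z_j=z_0+j\ell\lambda^3$ and $D_j=jb/4$. Note that $D_j\le Q$. Fix a smooth function $w:\R^{d-1}\to[0,1]$, supported in $B_{1/4}$, with $w(0)=1$. Define
\[
Y_{j,q}(z)=-z\nabla\pi(q)-D_j\nabla w(q).
\]

\step{Step 1: The good event.}
With probability at least $1-C2^{-n}$, no scatterer of a level $n'>n$ meets $B_{\ell^3}$. By locality we may then delete these levels without changing the evolution of $S$ up to time $2N$.

With probability tending to one, the following also holds.
\begin{itemize}
\item[($*$)] For all $j<J$ and $|q|\le\frac14$, there are $z\in[z_j,z_{j+1}]$ and a retained point $(X,O)$ of level $n$ such that $|X-(Y_{j,q}(z),z)|\le\ell/4$ and $g_n(O\hat P(q))=0$.
\end{itemize}
Indeed, fix $j$ and $q$, and take $\lfloor\lambda^3/10\rfloor$ points on this segment, at least $10\ell$ apart. For each of them, consider the event that it has a retained point within distance $\ell/8$ for which $O\hat P(q)$ has distance at least $c\theta$ from the support of $g_n$. These events are independent and have probability at least $c2^{-n}\ge c/\lambda$. So all of them fail with probability at most $e^{-c\lambda^2}$. A union bound over $j$ and over an $\ell^{-3}$-net of values of $q$ proves ($*$).

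\step{Step 2: The induction.}
After the deletion, the functions
\[
\Psi_q(x)=P(q)\cdot x+\sum_{n'\le n}\phi_{n'}(x,P(q))
\]
solve \eqref{eq:exact}. The levels $n'<n$ contribute between $0$ and $\ell^{1/4}\le b/8$. Let $u$ be the exact arrival time from $S$. Since $\Psi_q\le c_S$ on $S$, comparison with the solution $\Psi_q-t$ gives $u+c_S\ge\Psi_q$ everywhere. We claim that, for $j\le J$,
\begin{equation}\label{eq:induction}
u+c_S\ge\Psi_q+D_jw(q)\qquad\text{on }\{x_d\ge z_j\},\quad\text{for all }|q|\le\tfrac12.
\end{equation}
This holds for $j=0$. Assume it for some $j<J$. As $w$ is supported in $B_{1/4}$, we only need to consider $|q_0|\le\frac14$. Take $z$ and $(X,O)$ from ($*$), and put $Y=Y_{j,q_0}(z)$.

In both cases the Hessian of $q\mapsto z\pi(q)+D_jw(q)$ is bounded by $CQ$. At a point $x=(y,z)$, we therefore have
\begin{multline}\label{eq:gain}
\Psi_q+D_jw(q)-\Psi_{q_0}-D_jw(q_0)\\
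\ge(q-q_0)\cdot(y-Y)-CQ|q-q_0|^2+\phi_n(x,P(q))-\phi_n(x,P(q_0))-b/8.
\end{multline}

If $|y-Y|\le\ell/4$, then $|x-X|\le\ell/2$, and so $\phi_n(x,P)=b\,g_n(O\hat P)$. We can choose $q$ with $|q-q_0|\le C\theta$, $(q-q_0)\cdot(y-Y)\ge0$ and $g_n(O\hat P(q))=1$. The right-hand side of \eqref{eq:gain} is then at least $(\frac78-Cc_1)b$.

If $|y-Y|>\ell/4$, take $q=q_0+\theta(y-Y)/|y-Y|$. The right-hand side is then at least $\theta\ell/4-(\frac98+Cc_1)b$.

For small $c_1$ and $\epsilon$, both bounds exceed $b/4$. So \eqref{eq:induction} gives
\begin{equation}\label{eq:plane}
u+c_S\ge\Psi_{q_0}+D_jw(q_0)+b/4\qquad\text{on the whole plane }\{x_d=z\}.
\end{equation}
For $\tau>1$, the function $\tau u-\Psi_{q_0}\ge(\tau-1)u-c_S$ tends to infinity as $|x|\to\infty$. Its minimum over $\{x_d\ge z\}$ cannot be interior, because $u$ is a supersolution there while $\Psi_{q_0}/\tau$ solves $G_0=1/\tau<1$. Letting $\tau\downarrow1$ extends \eqref{eq:plane} to this half-space. Since $w\le1$, this proves \eqref{eq:induction} for $j+1$.

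\step{Step 3: Conclusion.}
In both cases the target ball lies in $\{x_d\ge z_J\}$. By \eqref{eq:induction} with $q=0$ and $j=J$, on this ball we have
\[
u\ge N+D_J-C(N^{1/2}+b),\qquad D_J\ge c\,\frac{Nb}{\ell\lambda^3}\ge c\,\frac{N\theta}{\lambda^4}.
\]
In case (i), $N\ge c\ell^{1+\beta}/\lambda$, so $\theta\ge cN^{-\gamma}/\lambda$ with $\gamma=\beta/(1+\beta)$. In case (ii), $N\ge c\ell^{1+2\beta}/\lambda$, so $\theta\ge cN^{-\gamma_*}/\lambda$ with $\gamma_*=\beta/(1+2\beta)$.

Since $\gamma_*\le\gamma\le\frac13$ and $J\to\infty$, the term $N^{1/2}+b$ is negligible compared with $D_J$. Finally, $\lambda\le\log N$, and the homogenized arrival time is at most $N$. This proves Theorem~\ref{thm:opt}.\qed

\begin{thebibliography}{ACS14}
\bibitem[Ale97]{Ale} K.~S. Alexander, Approximation of subadditive functions and convergence rates in limiting-shape results, \emph{Ann. Probab.} 25 (1997), 30--55.
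\bibitem[AC18]{AC} S.~Armstrong and P.~Cardaliaguet, Stochastic homogenization of quasilinear Hamilton--Jacobi equations and geometric motions, \emph{J. Eur. Math. Soc.} 20 (2018), 797--864.
\bibitem[ACS14]{ACS} S.~Armstrong, P.~Cardaliaguet and P.~E. Souganidis, Error estimates and convergence rates for the stochastic homogenization of Hamilton--Jacobi equations, \emph{J. Amer. Math. Soc.} 27 (2014), 479--540.
\bibitem[CM14]{CM} L.~A. Caffarelli and R.~Monneau, Counter-example in three dimension and homogenization of geometric motions in two dimension, \emph{Arch. Ration. Mech. Anal.} 212 (2014), 503--574.
\bibitem[CI01]{CDI} I.~Capuzzo-Dolcetta and H.~Ishii, On the rate of convergence in homogenization of Hamilton--Jacobi equations, \emph{Indiana Univ. Math. J.} 50 (2001), 1113--1129.
\bibitem[CL84]{CL} M.~G. Crandall and P.-L. Lions, Two approximations of solutions of Hamilton--Jacobi equations, \emph{Math. Comp.} 43 (1984), 1--19.
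\bibitem[Eva89]{Eva} L.~C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.
\bibitem[Fel19]{Fel} W.~M. Feldman, Mean curvature flow with positive random forcing in 2-d, arXiv:1911.00488.
\bibitem[FI26a]{FIa} J.~Fischer and J.~Ingmanns, Quantitative homogenization of forced geometric motions through random fields of obstacles, arXiv:2603.12179.
\bibitem[FI26b]{FIb} J.~Fischer and J.~Ingmanns, A sufficient criterion for ballistic behavior of forced geometric motions in random environments, arXiv:2611.32724.
\bibitem[GK18]{GK} H.~Gao and I.~Kim, Head and tail speeds of mean curvature flow with forcing, arXiv:1809.09343.
\bibitem[Gig06]{Gig} Y.~Giga, \emph{Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, 2006.
\bibitem[Jan24]{Jan} J.~Jang, Periodic homogenization of geometric equations without perturbed correctors, arXiv:2401.07949.
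\bibitem[Kes93]{Kes} H.~Kesten, On the speed of convergence in first-passage percolation, \emph{Ann. Appl. Probab.} 3 (1993), 296--338.
\bibitem[LS05]{LS} P.-L. Lions and P.~E. Souganidis, Homogenization of degenerate second-order PDE in periodic and almost periodic environments and applications, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005), 667--677.
\end{thebibliography}

\end{document}
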